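\documentclass[10pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}

\begin{document}

\title[A short proof of $L_q(L_p)$-regularity]
{A short proof of $L_q(L_p)$-regularity for parabolic equations with anisotropic non-local operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the $L_q(L_p)$-regularity theorem of Choi, Kang and Park for
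$$
\partial_tu(t,x)=\cL^{\vec a,\vec b}(t)u(t,x)+f(t,x),\quad u(0,x)=0,
$$
where $\cL^{\vec a,\vec b}(t)$ is a sum of non-local operators with measurable coefficients, each acting on its own group of variables. The estimate is obtained by averaging the Hilbert transform along the paths of a L\'evy process and exponentiating the average. No heat kernel bound, BMO estimate or scaling condition is needed, and the constants do not depend on the dimension. For non-symmetric coefficients, one part of the original statement is false. We prove the rest for all coefficients, and we prove that part under a condition on the symbol which is necessary when the coefficients are independent of time. Elliptic equations and general L\'evy operators are treated as applications.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The heat equation is governed by the generator $\Delta$ of Brownian motion. If Brownian motion is run along an independent subordinator with Laplace exponent $\phi$, the generator becomes the non-local operator $\phi(\Delta)$. If different groups of coordinates are given independent subordinators, the process jumps only along coordinate subspaces and rotational symmetry is lost. A typical generator of this kind is
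$$
-(-\Delta_{x_1})^{\alpha_1/2}-(-\Delta_{x_2})^{\alpha_2/2},\qquad \alpha_1,\alpha_2\in(0,2).
$$
Its L\'evy measure is singular, and its symbol fails to be smooth along whole subspaces.

This paper concerns the equation
\begin{equation}\label{eq}
\partial_tu=\cL^{\vec a,\vec b}(t)u+f\quad\text{in }(0,T)\times\R^d,\qquad u(0,\cdot)=0,
\end{equation}
where $\cL^{\vec a,\vec b}(t)$, defined in \eqref{L}, is obtained from $\vec\phi\cdot\Delta_{\vec d}:=\sum_{j=1}^\ell\phi_j(\Delta_{x_j})$ by inserting bounded measurable coefficients. The main theorem of Choi, Kang and Park \cite[Theorem 2.8]{CKP} asserts unique solvability of \eqref{eq} together with the estimate
\begin{equation}\label{goal}
\|(\vec\phi\cdot\Delta_{\vec d})u\|_{L_q(L_p)}+\|\cL^{\vec a,\vec b}u\|_{L_q(L_p)}\le C_0\|f\|_{L_q(L_p)},\qquad 1<p,q<\infty.
\end{equation}
Their proof assumes a lower scaling condition on the $\phi_j$. It passes through pointwise bounds for derivatives of the heat kernels, a BMO estimate, the Fefferman--Stein theorem and Calder\'on--Zygmund theory. The continuity of $\cL^{\vec a,\vec b}(t)$ is taken from the martingale multiplier theorem of \cite{BBB}.

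We replace this argument by an identity. Let $-\psi(\xi)$ be the symbol of $\vec\phi\cdot\Delta_{\vec d}$. For constant coefficients, \eqref{goal} says that $\psi/(\psi+i\tau)$ is a Fourier multiplier of $L_q(L_p)$. Now
\begin{equation}\label{identity}
\frac{2\psi}{\psi+i\tau}=1+\exp\left(\mathrm{p.v.}\int_\R \e^{-i\tau s}\e^{-|s|\psi}\,\frac{\dd s}{s}\right).
\end{equation}
If $X$ is the L\'evy process with exponent $\psi$, the integral is the symbol of
$$
f\longmapsto\E\left[\mathrm{p.v.}\int_\R f(t-s,x+X_t-X_{t-s})\,\frac{\dd s}{s}\right].
$$
For each path, this is the Hilbert transform in time seen from a moving frame. So the operator is bounded, and therefore so is its exponential. A second change of frame handles the measurable coefficients. The continuity of $\cL^{\vec a,\vec b}(t)$ is then deduced from the parabolic estimate. Besides the existence of additive processes, we quote only the $L_q(L_p)$-boundedness of the one-dimensional Hilbert transform and the Riesz--Thorin theorem.

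The statement in \cite{CKP} needs one correction. When the coefficients are not even in the jump variable, $\cL^{\vec a,\vec b}(t)$ may contain a drift of higher order than $\vec\phi\cdot\Delta_{\vec d}$. The assertions about $\partial_tu$ and $\cL^{\vec a,\vec b}u$ can then fail; Remark \ref{counter} gives a counterexample. Theorem \ref{main} proves the whole statement for even coefficients, and more generally whenever the imaginary part of the symbol is controlled by $\psi$. For time-independent coefficients it shows that this condition is necessary. Existence, uniqueness and the estimate of $(\vec\phi\cdot\Delta_{\vec d})u$ are proved for all coefficients.

We turn to earlier work. Rough non-symmetric kernels were studied by Dong and Kim \cite{DK} and by Kim and Kim \cite{KK}. Singular L\'evy measures of a fixed order were treated by Zhang \cite{Z} through the Fefferman--Stein theorem, and by Dong and Ryu \cite{DR} through a level set argument. The heat kernel method of \cite{CKP} was extended to time-fractional equations in \cite{CKPS}, and weighted estimates for isotropic operators appear in \cite{CKP2}. For constant coefficients, \eqref{goal} also follows from Lamberton's abstract theorem \cite{L}, which rests on transference and complex interpolation; see \cite{EGH} for recent quantitative results in that setting. Quotients of symmetric L\'evy symbols were bounded in \cite{BB,BBB} by Burkholder's inequality, and quotients of symmetric generators are also studied in \cite{BS}. None of these results is used below.

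Several of our devices are borrowed. Removing part of an operator by a random change of frame is the method of Zhang \cite{Z} and of Krylov and Priola \cite{KP}, and it is used in \cite{CKP} as well. Averaging the Hilbert transform along paths is a form of transference \cite{CW}, as in \cite{L}. Interpolating a small $L_2$-norm against a bounded $L_r$-norm is standard. What we have not seen elsewhere is the use of \eqref{identity}, and Lemma \ref{cont}(ii) for general non-symmetric exponents.

Our notation is as follows. Functions are complex-valued, $\|\cdot\|_p$ is the norm of $L_p=L_p(\R^d)$, and $\cS$ is the Schwartz class. We write $H_p^k:=(1-\Delta)^{-k/2}L_p$ for $k\in\mathbb Z$, and $L_{q,p}(T):=L_q((0,T);L_p)$. The Fourier transform has kernel $\e^{-i\xi\cdot x}$, and $m(D)$ is the multiplier in $x$ with symbol $m$. A constant $C(\cdots)$ depends only on the listed quantities. Throughout, $1<p,q<\infty$ and $0<T<\infty$.

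\section{Settings and Main results}

\subsection{Settings}
We collect the basic facts on L\'evy operators and then define $\cL^{\vec a,\vec b}(t)$.

\smallskip
$\bullet$ \textbf{L\'evy exponents.} A \emph{L\'evy exponent} is a function
$$
\sigma(\xi)=\xi\cdot Q\xi-i\beta\cdot\xi+\int_{\R^d\setminus\{0\}}\big(1-\e^{i\xi\cdot y}+i\xi\cdot y\mathbf 1_{|y|\le1}\big)\,\nu(\dd y),
$$
where $Q$ is a non-negative symmetric matrix, $\beta\in\R^d$, and $\nu$ is a non-negative measure with $[\sigma]:=|Q|+|\beta|+\int(1\wedge|y|^2)\,\nu(\dd y)<\infty$. We have $\Re\sigma\ge0$. Sums, positive multiples and real parts of L\'evy exponents are again L\'evy exponents. The corresponding operator is
\begin{equation}\label{op}
-\sigma(D)h=\operatorname{tr}(QD^2h)+\beta\cdot\nabla h+\int\big(h(\cdot+y)-h-y\cdot\nabla h\,\mathbf 1_{|y|\le1}\big)\,\nu(\dd y).
\end{equation}
By Taylor's formula, $\sigma(D)$ maps $H_p^{k+2}$ to $H_p^k$ with norm at most $C(d,p)[\sigma]$.

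\smallskip
$\bullet$ \textbf{Additive processes.} A family $\sigma(t,\cdot)$, $0<t<T$, of L\'evy exponents is \emph{admissible} if $(Q,\beta,\nu)$ is measurable in $t$ and $[\sigma(t,\cdot)]$ is bounded. By \cite[Theorems 9.8 and 11.5]{S}, there is then a process $Y$ with independent increments and right-continuous paths such that
\begin{equation}\label{add}
\E\,\e^{i\xi\cdot(Y_t-Y_s)}=\exp\left(-\int_s^t\sigma(r,\xi)\,\dd r\right),\qquad 0\le s\le t\le T.
\end{equation}
The operator $S_\sigma(s,t)h:=\E\,h(\cdot+Y_t-Y_s)$ has symbol \eqref{add} and is a contraction on every $H_p^k$. If $\sigma$ does not depend on $t$, we may take for $Y$ a L\'evy process on $[0,\infty)$, and we write $\e^{-t\sigma(D)}:=S_\sigma(0,t)$. In this case, for $\kappa>0$,
\begin{equation}\label{res}
(\kappa+\sigma(D))^{-1}=\int_0^\infty\e^{-\kappa t}\e^{-t\sigma(D)}\,\dd t\quad\text{has norm at most $\kappa^{-1}$ on every $H_p^k$.}
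\end{equation}
All these operators commute. Since $\cS$ is dense in $H_p^k$, identities between their symbols give identities between the operators on $\bigcup_kH_p^k$.

\smallskip
$\bullet$ \textbf{The anisotropic operator.} Write $x=(x_1,\dots,x_\ell)\in\R^{d_1}\times\dots\times\R^{d_\ell}=\R^d$, and let $\iota_j:\R^{d_j}\to\R^d$ be the inclusion of the $j$-th factor. Fix non-zero Bernstein functions and their jump kernels,
$$
\phi_j(\lambda)=b_{0j}\lambda+\int_0^\infty(1-\e^{-\lambda s})\,\mu_j(\dd s),\qquad
J_j(y)=\int_0^\infty\frac{\e^{-|y|^2/(4s)}}{(4\pi s)^{d_j/2}}\,\mu_j(\dd s),
$$
where $b_{0j}\ge0$ and $\int(1\wedge s)\,\mu_j(\dd s)<\infty$. The operator $\cL(t)=\cL^{\vec a,\vec b}(t)$ is
\begin{equation}\label{L}
\begin{aligned}
\cL(t)h:={}&\sum_{j=1}^\ell b_j(t)\Delta_{x_j}h\\
&+\sum_{j=1}^\ell\int_{\R^{d_j}}\big(h(\cdot+\iota_jy)-h-y\cdot\nabla_{x_j}h\,\mathbf 1_{|y|\le1}\big)a_j(t,y)J_j(y)\,\dd y.
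\end{aligned}
\end{equation}
For $a_j\equiv1$ and $b_j\equiv b_{0j}$ it equals $\vec\phi\cdot\Delta_{\vec d}=-\psi(D)$, where
$$
\psi(\xi):=\sum_{j=1}^\ell\phi_j(|\xi_j|^2)
$$
is a real L\'evy exponent, positive for $\xi\ne0$.

\subsection{Main results}
We impose no scaling condition on the $\phi_j$.

\begin{assumption}\label{ass}
The functions $a_j$, $b_j$ are measurable, and for some $c_1\in(0,1]$,
$$
c_1\le a_j(t,y)\le c_1^{-1},\qquad c_1b_{0j}\le b_j(t)\le c_1^{-1}b_{0j},\qquad j=1,\dots,\ell.
$$
\end{assumption}

Under this assumption $\cL(t)=-\sigma(t,D)$, where
\begin{equation}\label{structure}
\sigma-c_1\psi\ \text{ is an admissible family},\qquad\Re\sigma\le c_1^{-1}\psi.
\end{equation}
The operator $\cL_{\rm ev}(t):=-(\Re\sigma)(t,D)$ is \eqref{L} with each $a_j(t,\cdot)$ replaced by its even part. The odd parts enter only through
\begin{equation}\label{Im}
\Im\sigma(t,\xi)=\sum_{j=1}^\ell\int_{\R^{d_j}}\big(\xi_j\cdot y\,\mathbf 1_{|y|\le1}-\sin(\xi_j\cdot y)\big)a_j(t,y)J_j(y)\,\dd y.
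\end{equation}
We measure them by
$$
K_T:=\operatorname*{ess\,sup}_{0<t<T}\ \sup_{\xi\in\R^d}\frac{|\Im\sigma(t,\xi)|}{T^{-1}+\psi(\xi)}\in[0,\infty].
$$
In particular, $K_T=0$ if every $a_j$ is even in $y$.

To define the solution spaces, put $\Lambda^\gamma:=(1+\psi(D))^{\gamma/2}$. For $\gamma<0$ this is convolution with a probability measure, since
$$
\Lambda^\gamma=\frac1{\Gamma(|\gamma|/2)}\int_0^\infty t^{|\gamma|/2-1}\e^{-t}\e^{-t\psi(D)}\,\dd t.
$$
For any $\gamma$ and any integer $n\ge0$ with $2n>\gamma$, the operator $\Lambda^\gamma=(1+\psi(D))^n\Lambda^{\gamma-2n}$ maps $H_p^{k+2n}$ to $H_p^k$. Thus the $\Lambda^\gamma$ form a group acting on $\bigcup_kH_p^k$.

\begin{definition}\label{def}
Let $\gamma\in\R$.

(i) We set $H_p^{\vec\phi,\gamma}:=\Lambda^{-\gamma}L_p$, with norm $\|\Lambda^\gamma h\|_p$, and $H_{q,p}^{\vec\phi,\gamma}(T):=L_q((0,T);H_p^{\vec\phi,\gamma})$.

(ii) The space $\mathbb H_{q,p,0}^{\vec\phi,\gamma+2}(T)$ consists of all $u\in H_{q,p}^{\vec\phi,\gamma+2}(T)$ of the form $u(t)=\int_0^tg(s)\,\dd s$ with $g=:\partial_tu\in H_{q,p}^{\vec\phi,\gamma}(T)$. Its norm is $\|\partial_tu\|_{H_{q,p}^{\vec\phi,\gamma}(T)}+\|u\|_{H_{q,p}^{\vec\phi,\gamma+2}(T)}$.

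(iii) A \emph{solution} of \eqref{eq} is a function $u$, lying in $L_q((0,T);H_p^k)$ for some $k\in\mathbb Z$, such that $u(t)=\int_0^t(\cL(s)u(s)+f(s))\,\dd s$ for almost every $t$.
\end{definition}

\begin{remark}
These are the spaces of \cite[Definition 2.4]{CKP}. First, $\Lambda^\gamma$ is a homeomorphism of $\bigcap_kH_p^k$, so $\cS$ is dense in $H_p^{\vec\phi,\gamma}$. Second, the space in (ii) is defined there by taking limits, in its norm, of smooth functions vanishing at $t=0$. Every such limit satisfies (ii). Conversely, given $u$ as in (ii), extend it by zero to $t<0$, mollify in $x$, and mollify in $t$ with a kernel supported in $(0,1/n)$.
\end{remark}

\begin{theorem}\label{main}
Let $\gamma\in\R$, let Assumption \ref{ass} hold, and denote by $\|\cdot\|$ the norm of $H_{q,p}^{\vec\phi,\gamma}(T)$. There is a constant $C=C(p,q,c_1)$ with the following properties.

\emph{(i)} For every $f\in H_{q,p}^{\vec\phi,\gamma}(T)$, equation \eqref{eq} has exactly one solution $u$. It belongs to $H_{q,p}^{\vec\phi,\gamma+2}(T)$, and
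$$
T^{-1}\|u\|+\|(\vec\phi\cdot\Delta_{\vec d})u\|+\|\cL_{\rm ev}u\|\le C\|f\|.
$$

\emph{(ii)} If $K_T<\infty$, then $u\in\mathbb H_{q,p,0}^{\vec\phi,\gamma+2}(T)$, and
$$
\|\partial_tu\|+\|\cL u\|\le C(1+K_T)\|f\|,\qquad
\|u\|_{\mathbb H_{q,p,0}^{\vec\phi,\gamma+2}(T)}\le C(1+K_T+T)\|f\|.
$$

\emph{(iii)} Conversely, suppose that $\vec a$ and $\vec b$ are independent of $t$ and that $u\in\mathbb H_{q,p,0}^{\vec\phi,\gamma+2}(T)$ for every $f$. Then $\|\cL u\|\le C_0\|f\|$ for some $C_0$ independent of $f$, and every such $C_0$ satisfies $K_T\le2C_0/c_1$.
\end{theorem}

\begin{remark}\label{counter}
(i) In \cite[Theorem 2.8]{CKP}, the conclusion of part (ii) is stated with no condition on $K_T$, and with $C_0$ in \eqref{goal} independent of $T$. In that form it is false. Take
$$
d=\ell=1,\qquad\phi_1(\lambda)=\lambda^{1/4},\qquad a_1(y)=1+\mathbf 1_{y>0},\qquad b_1=0,
$$
which satisfy all the hypotheses of that theorem. Then $\psi(\xi)=|\xi|^{1/2}$ and $J_1(y)=c|y|^{-3/2}$ with $c>0$. For $\xi>0$,
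$$
\Im\sigma(\xi)=c\int_0^\infty\frac{\xi y\mathbf 1_{y\le1}-\sin(\xi y)}{y^{3/2}}\,\dd y=2c\xi-c\sqrt{2\pi\xi}.
$$
Hence $K_T=\infty$. By Theorem \ref{main}(iii), some $f$ admits no solution in $\mathbb H_{q,p,0}^{\vec\phi,\gamma+2}(T)$.

The gap is in \cite[Lemma 2.15]{CKP}, whose proof uses only the real part of the symbol. That proof bounds $\cL_{\rm ev}$, which Theorem \ref{main}(i) covers for all coefficients.

(ii) The usual non-symmetric cases are covered. Indeed,
$$
\int_{\R^{d_j}}\big(1\wedge|\xi_j|^2|y|^2\big)J_j(y)\,\dd y\le\int_0^\infty\big(1\wedge2d_j|\xi_j|^2s\big)\,\mu_j(\dd s)\le4d_j\phi_j(|\xi_j|^2).
$$
So the $j$-th term of \eqref{Im} differs by at most $4d_jc_1^{-1}\phi_j(|\xi_j|^2)$ from
$$
\xi_j\cdot\int_{\R^{d_j}}y\,\big(\mathbf 1_{|y|\le1}-\mathbf 1_{|y|\le1/|\xi_j|}\big)a_j(t,y)J_j(y)\,\dd y.
$$
If each $y\,a_j(t,y)J_j(y)$ integrates to zero over all annuli centered at the origin, then $K_T\le4d/c_1$ for every $T$. If $\phi_j(\lambda)=\lambda^{\alpha_j/2}$ with all $\alpha_j\in(1,2)$, then $K_T<\infty$ for arbitrary $\vec a$.
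\end{remark}

Theorem \ref{main} rests on a representation of the solution and on one estimate.

\begin{lemma}\label{rep}
Let $\sigma$ be an admissible family and $f\in L_q((0,T);H_p^k)$. Then
\begin{equation}\label{duhamel}
u(t)=\int_0^tS_\sigma(s,t)f(s)\,\dd s
\end{equation}
is the only solution of $\partial_tu=-\sigma(t,D)u+f$, $u(0)=0$, in the sense of Definition \ref{def}.
\end{lemma}

\begin{proof}
Write $S=S_\sigma$ and $A(r)=\sigma(r,D)$. Comparing symbols gives
$$
I-S(s,t)=\int_s^tA(r)S(s,r)\,\dd r=\int_s^tS(r,t)A(r)\,\dd r.
$$
By the first identity and Fubini's theorem, \eqref{duhamel} satisfies $\int_0^tA(r)u(r)\,\dd r=\int_0^tf(s)\,\dd s-u(t)$, so it is a solution.

Conversely, let $u(t)=\int_0^tg(s)\,\dd s$ with $g=f-Au$. The second identity gives
$$
\int_0^tS(r,t)A(r)u(r)\,\dd r=\int_0^t\big(I-S(s,t)\big)g(s)\,\dd s=u(t)-\int_0^tS(s,t)g(s)\,\dd s,
$$
which is \eqref{duhamel}.
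\end{proof}

\begin{theorem}\label{key}
Let $\psi$ be any real L\'evy exponent that is positive almost everywhere, and let $\rho$ be an admissible family. For $f\in L_q((0,T);H_p^2)$, let $u$ be given by \eqref{duhamel} with $\sigma=\psi+\rho$. Then
$$
\|\psi(D)u\|_{L_{q,p}(T)}\le M_{q,p}\|f\|_{L_{q,p}(T)},
$$
where $M_{q,p}$ depends only on $p$ and $q$.
\end{theorem}

Theorem \ref{key} is proved in Section \ref{sec3}. It also yields the continuity of the operators.

\begin{lemma}\label{cont}
Let $\psi$ be as in Theorem \ref{key}, let $\rho$ be a L\'evy exponent, and let $\kappa>0$ and $h\in H_p^2$.

\emph{(i)} We have $\kappa\|h\|_p+\|\psi(D)h\|_p\le(1+2M_{p,p})\|(\kappa+\psi(D)+\rho(D))h\|_p$.

\emph{(ii)} If $|\rho|\le K(\kappa+\psi)$ on $\R^d$, then $\|\rho(D)h\|_p\le C(p)K\|(\kappa+\psi(D))h\|_p$.
\end{lemma}

\begin{proof}
(i) By density we may take $h\in\cS$. Put $g=(\kappa+\psi(D)+\rho(D))h$, so that $\kappa\|h\|_p\le\|g\|_p$ by \eqref{res}. The function $u(t)=th$ solves
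$$
\partial_tu=-(\psi+\rho)(D)u+h+t(g-\kappa h),\qquad u(0)=0.
$$
By Lemma \ref{rep} and Theorem \ref{key},
$$
\|t\|_{L_p(0,T)}\|\psi(D)h\|_p\le M_{p,p}\big(T^{1/p}\|h\|_p+2\|t\|_{L_p(0,T)}\|g\|_p\big).
$$
Divide by $\|t\|_{L_p(0,T)}$ and let $T\to\infty$.

(ii) We may assume $K=1$. For $\varepsilon>0$ set
$$
m:=\frac{\varepsilon\rho}{\kappa+\psi+\varepsilon\rho}=1-\frac{\kappa+\psi}{\kappa+\psi+\varepsilon\rho}.
$$
Since $\Re\rho\ge0$, the first expression gives $|m|\le\varepsilon$. The second expression and part (i), applied to $\varepsilon\rho$, show that $m(D)$ has norm at most $2+2M_{r,r}$ on $L_r$ for every $r\in(1,\infty)$.

Choose such an $r$ and $\theta\in(0,1)$ with $1/p=\theta/2+(1-\theta)/r$. By the Riesz--Thorin theorem,
$$
\|m(D)\|_{L_p\to L_p}\le\varepsilon^\theta(2+2M_{r,r})^{1-\theta}.
$$
Fix $\varepsilon=\varepsilon(p)$ so that the right-hand side equals $1/2$. Then
$$
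\varepsilon\|\rho(D)h\|_p=\|m(D)(\kappa+\psi(D)+\varepsilon\rho(D))h\|_p\le\tfrac12\|(\kappa+\psi(D))h\|_p+\tfrac\varepsilon2\|\rho(D)h\|_p.
$$
The last term is finite and can be absorbed on the left.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The isometry $\Lambda^\gamma$ commutes with all the operators involved, so we may assume $\gamma=0$.

\textbf{Existence and uniqueness.} By Lemma \ref{rep}, the only solution is \eqref{duhamel}. Since the $S_\sigma(s,t)$ are contractions, $\|u\|\le T\|f\|$.

\textbf{Estimates.} First let $f\in L_q((0,T);H_p^2)$, so that $u(t)\in H_p^2$. By \eqref{structure}, Theorem \ref{key} applies to $c_1\psi$ and $\rho=\sigma-c_1\psi$. It gives
$$
\|\psi(D)u\|\le c_1^{-1}M_{q,p}\|f\|.
$$
For almost every $t$ we have $0\le\Re\sigma\le c_1^{-1}\psi$ and $|\sigma|\le(c_1^{-1}+K_T)(T^{-1}+\psi)$. Lemma \ref{cont}(ii), used at each such $t$ with $\kappa=T^{-1}$, yields
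$$
\|\cL_{\rm ev}u\|\le C\|f\|\qquad\text{and, if $K_T<\infty$,}\qquad\|\cL u\|\le C(1+K_T)\|f\|.
$$
The maps taking $f$ to $\psi(D)u$, $\cL_{\rm ev}u$ and $\cL u$ are continuous from $L_{q,p}(T)$ to $L_q((0,T);H_p^{-2})$. Hence these three bounds extend by density to all $f\in L_{q,p}(T)$. Since $\Lambda^2u=u+\psi(D)u$ and $\partial_tu=\cL u+f$, parts (i) and (ii) follow.

\textbf{Necessity of the condition.} Under the hypothesis of (iii), $\cL u=\partial_tu-f$ lies in $L_{q,p}(T)$ for every $f$. The continuity just noted and the closed graph theorem provide $C_0$.

Fix $\xi\in\R^d$ and $\zeta\in\cS$ with $\|\zeta\|_p=1$, and put $h_\varepsilon(x)=\varepsilon^{d/p}\e^{i\xi\cdot x}\zeta(\varepsilon x)$. As $\varepsilon\to0$, both $h_\varepsilon(\cdot+y)-\e^{i\xi\cdot y}h_\varepsilon$ and $D^\alpha h_\varepsilon-(i\xi)^\alpha h_\varepsilon$ tend to zero in $L_p$, for each $y$ and each multi-index $\alpha$. Dominated convergence in \eqref{op}, with the majorant $C(1\wedge|y|^2)$ from Taylor's formula, gives
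\begin{equation}\label{wave}
\|\sigma(D)h_\varepsilon-\sigma(\xi)h_\varepsilon\|_p\to0.
\end{equation}
Thus $u(t)=t\e^{-it\Im\sigma(\xi)}h_\varepsilon$ solves \eqref{eq} with
$$
f(t)=\big(1+t\Re\sigma(\xi)\big)\e^{-it\Im\sigma(\xi)}h_\varepsilon+o(1)\quad\text{in }L_{q,p}(T).
$$
Let $\varepsilon\to0$ in $\|\cL u\|\le C_0\|f\|$ and use $\|1\|_{L_q(0,T)}\le2T^{-1}\|t\|_{L_q(0,T)}$. We obtain
$$
|\sigma(\xi)|\le C_0\big(2T^{-1}+\Re\sigma(\xi)\big)\le2C_0c_1^{-1}\big(T^{-1}+\psi(\xi)\big),
$$
which proves (iii).
\end{proof}

\begin{remark}
For time-dependent coefficients we do not claim the converse (iii). In that case too, Lemma \ref{cont}(ii) and \eqref{wave} show that $K_T<\infty$ exactly when the operators $\cL(t):H_p^{\vec\phi,2}\to L_p$ are essentially bounded on $(0,T)$. This is the continuity on which the proof in \cite{CKP} relies.
\end{remark}

\section{Proof of Theorem \ref{key}}\label{sec3}

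Put $E:=L_q(\R;L_p)$ and consider the truncated Hilbert transforms in time,
$$
\cH_nf(t,x):=\int_{1/n<|s|<n}f(t-s,x)\,\frac{\dd s}s.
$$
We use the classical fact that, with $N$ depending only on $p$ and $q$,
\begin{equation}\label{riesz}
\|\cH_nf\|_E\le N\|f\|_E,\qquad n\in\mathbb N,\ f\in E.
\end{equation}
For $p=q$ this is M.~Riesz's theorem \cite{R} combined with Fubini's theorem. The extension to $p\ne q$ is given by \cite{BCP}; see also \cite[Section 5.1]{HNVW}.

For a jointly measurable process $Z$ in $\R^d$, define the change of frame
$$
U_Zf(t,x):=f(t,x+Z_t).
$$
For each path, $U_Z$ is an invertible isometry of $E$, and also of $L_q(\R;H_p^2)$. Write $P_t:=\e^{-t\psi(D)}$.

\begin{proof}[Proof of Theorem \ref{key}]
\textbf{Step 1.} \emph{Averaging the Hilbert transform.}
Let $X'$ and $X''$ be independent L\'evy processes with exponent $\psi$. Set $X_t=X'_t$ for $t\ge0$ and $X_t=X''_{-t}$ for $t<0$. Because $\psi$ is real,
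$$
\E\,\e^{i\xi\cdot(X_t-X_{t-s})}=\e^{-|s|\psi(\xi)}\qquad\text{for all }s,t\in\R.
$$
Since
$$
U_X\cH_nU_X^{-1}f(t,x)=\int_{1/n<|s|<n}f(t-s,x+X_t-X_{t-s})\,\frac{\dd s}s,
$$
taking expectations gives
$$
\cT_nf(t):=\int_{1/n<|s|<n}P_{|s|}f(t-s)\,\frac{\dd s}s=\E\big[U_X\cH_nU_X^{-1}f\big](t).
$$
By Minkowski's inequality and \eqref{riesz}, $\|\cT_n\|_{E\to E}\le N$. Therefore
\begin{equation}\label{exp}
\|\e^{\cT_n}\|_{E\to E}\le\e^N.
\end{equation}

\textbf{Step 2.} \emph{The case $\rho=0$.}
The operator $\cT_n$ is convolution with a finite measure on $\R^{d+1}$, and its symbol is
$$
m_n(\tau,\xi)=-2i\int_{1/n}^n\e^{-s\psi(\xi)}\,\frac{\sin(\tau s)}s\,\dd s.
$$
For $f\in C_c^\infty(\R^{d+1})$, the power series for $\e^{\cT_n}f$ converges both in $E$ and in $L_2(\R^{d+1})$, and the Fourier transform of its sum is $\e^{m_n}\hat f$. We have $|\e^{m_n}|=1$. Wherever $\psi(\xi)>0$,
$$
\lim_{n\to\infty}\e^{m_n}=\e^{-2i\arctan(\tau/\psi)}=\frac{\psi-i\tau}{\psi+i\tau}=\frac{2\psi}{\psi+i\tau}-1.
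$$
On the other hand, the operator
$$
\cG f(t):=\int_{-\infty}^t\psi(D)P_{t-s}f(s)\,\dd s
$$
has symbol $\int_0^\infty\psi\,\e^{-s\psi}\e^{-i\tau s}\,\dd s=\psi/(\psi+i\tau)$. By Plancherel's theorem and dominated convergence,
$$
\cG f=\lim_{n\to\infty}\tfrac12\big(f+\e^{\cT_n}f\big)\quad\text{in }L_2(\R^{d+1}).
$$
Pass to an almost everywhere convergent subsequence. Fatou's lemma and \eqref{exp} give
$$
\|\cG f\|_E\le M_{q,p}\|f\|_E,\qquad M_{q,p}:=\tfrac12(1+\e^N).
$$

Now extend functions on $(0,T)$ by zero. The operator $\cG$ is continuous from $L_q((0,T);H_p^2)$ to $L_{q,p}(T)$, and $C_c^\infty((0,T)\times\R^d)$ is dense in the former space. Hence
\begin{equation}\label{const}
\|\cG f\|_{L_{q,p}(T)}\le M_{q,p}\|f\|_{L_{q,p}(T)},\qquad f\in L_q((0,T);H_p^2).
\end{equation}

\textbf{Step 3.} \emph{General $\rho$.}
Let $Y$ be the process \eqref{add} associated with $\rho$. Comparing symbols gives $S_{\psi+\rho}(s,t)=P_{t-s}S_\rho(s,t)$. So, for $0<t<T$,
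$$
\psi(D)u(t)=\E\int_0^t\psi(D)P_{t-s}f(s,\cdot+Y_t-Y_s)\,\dd s=\E\big[U_Y\cG U_Y^{-1}f\big](t).
$$
For each path, $U_Y^{-1}f$ belongs to $L_q((0,T);H_p^2)$ and has the same $L_{q,p}(T)$-norm as $f$. Minkowski's inequality and \eqref{const} complete the proof.
\end{proof}

\section{Applications}

We first treat the elliptic equation, for which no condition on $\Im\sigma$ is needed.

\begin{theorem}[Elliptic equation]\label{elliptic}
Let Assumption \ref{ass} hold with $\vec a$ and $\vec b$ independent of $t$. For every $\lambda>0$, $\gamma\in\R$ and $f\in H_p^{\vec\phi,\gamma}$, the equation $\cL u-\lambda u=f$ has a unique solution $u\in H_p^{\vec\phi,\gamma+2}$, and
$$
\lambda\|u\|_{H_p^{\vec\phi,\gamma}}+\|(\vec\phi\cdot\Delta_{\vec d})u\|_{H_p^{\vec\phi,\gamma}}\le C(p,c_1)\|f\|_{H_p^{\vec\phi,\gamma}}.
$$
\end{theorem}

\begin{proof}
We may assume $\gamma=0$. By \eqref{res}, the only solution in $\bigcup_kH_p^k$ is $u=-(\lambda+\sigma(D))^{-1}f$. For $f\in H_p^2$, the estimate is Lemma \ref{cont}(i) applied to $c_1\psi$ and $\rho=\sigma-c_1\psi$. It extends to $f\in L_p$ by density, because $f\mapsto\psi(D)u$ is continuous from $L_p$ to $H_p^{-2}$.
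\end{proof}

The isotropic operators of \cite[Section 4]{CKP} correspond to $\ell=1$, with $a_1(t,y)$ defined on all of $\R^d$. In fact, Bernstein functions can be dispensed with altogether.

\begin{theorem}[General L\'evy operators]
Let $\psi$ be a real L\'evy exponent that is positive almost everywhere, and let $\sigma$ satisfy \eqref{structure} for some $c_1\in(0,1]$. Define the function spaces by means of $\Lambda^\gamma=(1+\psi(D))^{\gamma/2}$. Then Theorems \ref{main} and \ref{elliptic} hold, with the same constants, for $\cL(t)=-\sigma(t,D)$ and with $-\psi(D)$ in place of $\vec\phi\cdot\Delta_{\vec d}$.
\end{theorem}

\begin{proof}
The proofs above use no other property of $\psi$ and $\sigma$.
\end{proof}

\end{document}
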